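# Gross–Pitaevskii equation with a Morse potential: the critical coupling and the escape of excess norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the repulsive Gross–Pitaevskii equation with the Morse potential $D(e^{-2ax}-2e^{-ax})$. We prove that the coupling beyond which there are no bound states is $g_c=2D/a+(C_0+o(1))\hbar^2a/2m$ for large $D$. The universal constant $C_0$ contains the Tracy–Widom constant, and there is no term of order $D^{1/3}$ or $\ln D$. This replaces the variational estimate $g_c\propto D^{3/4}$. For $g>g_c$ we study the full evolution of arbitrary finite-energy wave packets. The norm near the well in excess of the critical value obeys a decay estimate integrated over all time, which bounds its lifetime uniformly. At most the fraction $g_c/g$ stays trapped, and this fraction is optimal.

## 1. Introduction

In the linear Schrödinger equation, the part of a wave packet that lies in the bound states stays in the well forever, whatever its norm. The Gross–Pitaevskii equation (GPE) for a Bose–Einstein condensate adds a repulsive cubic term. A well of finite depth then has a finite capacity. One would like to know this capacity, and what happens to a packet that exceeds it.

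Pal and Bhattacharjee [1] studied both questions for the Morse potential. From a one-parameter trial function they obtained $g_c\propto D^{3/4}$. From a Gaussian ansatz they concluded that every packet escapes when $g>g_c$. For other wells, the Thomas–Fermi rule that $g_c$ is roughly the area of the well was tested numerically by Cabrera-Trujillo, Bromley and Esry [2], who also review earlier work on square and delta wells. Rigorous Thomas–Fermi expansions with a Painlevé II edge layer are known for confining traps [3–5]. At the threshold of a Morse well the Thomas–Fermi cloud is unbounded, and a second layer appears in its tail.

Less is known about the dynamics of large data. Tao [6] used a virial weight $|x|^4$ to obtain an attractor in high dimensions. Lenzmann and Lewin [7] used $|x|^3$ to bound the time-averaged charge of a Hartree atom by $4Z$. They conjectured that the sharp bound, without averaging, is the stationary one. In one dimension, Soffer and Stewart [8] used exterior Morawetz estimates to limit the spreading of the nonradiative part. The integrable half-line problem was treated by Lee and Lenells [9].

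Here we determine $g_c$ up to an error that vanishes for deep wells (Theorem 1). We then prove a quantitative form of the Lenzmann–Lewin statement for the Morse GPE, with the sharp constant (Theorem 2). We take from [6,7] the idea of a growing virial weight, and from [8] the use of the nonlinearity in an exterior Morawetz estimate. The sharp constant comes from a weight built from the threshold state. The control of all times comes from a comparison of momenta at successive length scales.

The GPE for a normalized wave function is
$$i\hbar\psi_t=-\frac{\hbar^2}{2m}\psi_{xx}+D(e^{-2ax}-2e^{-ax})\psi+g|\psi|^2\psi,\qquad g>0 .$$
We measure length in units of $1/a$ and energy in units of $\hbar^2a^2/2m$, and absorb $g$ into $\psi$. This gives
$$i\psi_t=-\psi_{xx}+V\psi+|\psi|^2\psi,\qquad V=K^2(e^{-2x}-2e^{-x}),\tag{1}$$
with
$$K^2=\frac{2mD}{\hbar^2a^2},\qquad M=\int|\psi|^2dx=\frac{2mg}{\hbar^2a}.$$
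We assume $K>1/2$, so that the linear problem has the ground state energy $-(K-\frac12)^2$. We write $f_\pm=\max(\pm f,0)$, and $f\asymp g$ when $f/g$ lies between two positive constants.

## 2. Bound states

A bound state is a solution $e^{-i\mu t}u(x)$ of (1) with $u$ in the energy space $X=\{u\in H^1:e^{-x}u\in L^2\}$. The energy is
$$E[u]=\int\Big(|u'|^2+V|u|^2+\tfrac12|u|^4\Big)dx .$$

**The threshold state.** We first minimize $E$ without fixing the norm, over all $u$ with $u'\in L^2$, $u\in L^4$ and $\int V_+|u|^2<\infty$. Since $V_-\in L^2$, the functional is coercive and weakly lower semicontinuous. Its infimum is negative because $K>1/2$. Hence there is a minimizer $Q>0$, which tends to zero at $\pm\infty$ and solves $Q''=VQ+Q^3$. Put
$$\rho=Q^2,\qquad s=Q'/Q,\qquad \Pi=Q'^2-V\rho-\tfrac12\rho^2 .$$
Then
$$s'+s^2=V+\rho,\qquad \Pi'=-V'\rho,\qquad s'=\tfrac12\rho-\Pi/\rho .\tag{2}$$

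As $x\to-\infty$, $Q$ is the recessive solution of a linear equation. The Liouville–Green theorem [10, Ch. 6] gives $s\sim Ke^{-x}$, so $Q$ decays faster than any exponential. As $x\to+\infty$ we have $Q,Q''\to0$, hence $Q'\to0$. Thus $\Pi(\pm\infty)=0$. Since $V'$ changes sign once, from negative to positive,
$$\Pi>0,\qquad \int V'\rho\,dx=0.\tag{3}$$

For $x\ge0$ we have $Q''\le Q^3$. The maximum principle gives $Q\ge\sqrt2/(x+b_0)$, where $b_0=\sqrt2/Q(0)$. Also $\Pi=O(e^{-x})$, and therefore
$$\big((1/Q)'\big)^2=\tfrac12+V/\rho+\Pi/\rho^2=\tfrac12+O(x^4e^{-x}).$$
Integration shows that, for some $b$,
$$\rho=\frac2{(x+b)^2}+O(e^{-x/2}),\qquad s=-\frac1{x+b}+O(e^{-x/2})\qquad(x\to+\infty).\tag{4}$$
In particular $Q\in X$, and we can define
$$N_c=\int Q^2dx,\qquad g_c=\frac{\hbar^2a}{2m}N_c .$$
An integration by parts gives, for $u\in X$,
$$E[u]-E[Q]=\int|u'-su|^2+\tfrac12\int(|u|^2-\rho)^2.\tag{5}$$
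So the minimizer is unique up to a phase.

For $0<M<N_c$ we use the convexity argument familiar from Thomas–Fermi theory. Let $u\ge0$ minimize $E$ on $\{\int u^2\le M\}$. Suppose $\int u^2<M$. Then $\sqrt{(1-\eta)u^2+\eta\rho}$ is admissible for small $\eta>0$. It has lower energy, because $E$ is convex in the density and $E[Q]<E[u]$. This is a contradiction, so a ground state of norm $M$ exists for every $M\le N_c$. Section 3.2 shows that there is no bound state of any kind for $M>N_c$.

**Deep wells.** In the rest of this section, constants do not depend on $K$. Put
$$\xi=x+\ln2,\quad \tau=e^{-\xi},\quad\theta=1-\tau,\quad\alpha=4K^2,\quad W=-V=\alpha\tau\theta .$$
We have $\int W_+=2K^2$ and $\int W'W_+=0$. Together with (3), this gives the exact relation
$$N_c-2K^2=\int\omega\,(\rho-W_+)\,d\xi,\qquad \omega=1-W'/\alpha=\theta(1+2\tau).\tag{6}$$
The weight $\omega$ vanishes at the edge $\xi=0$, which is why no term of order $K^{2/3}$ appears.

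On any interval $|\xi-\xi_0|\le\ell$,
$$\inf W-\frac{\pi^2}{4\ell^2}\le\rho(\xi_0)\le\Big(\sqrt{\sup W_+}+\frac{\sqrt8}{\ell}\Big)^2.\tag{7}$$
For the lower bound, evaluate $Q''/Q=\rho-W$ at the minimum of $Q/\cos(\pi(\xi-\xi_0)/2\ell)$. For the upper bound, evaluate it at the maximum of $Q/(\sqrt{\sup W_+}+f)$, where $f=\sqrt8\,\ell/(\ell^2-(\xi-\xi_0)^2)$ satisfies $f''\le f^3$.

Next let
$$q=\frac{(\sqrt W)''}{\sqrt W}=\frac{1-6\tau+4\tau^2}{4\theta^2},\qquad\lambda=W\theta^2 .$$
We claim that, wherever $\lambda$ exceeds a large absolute constant,
$$|\rho-W-q|\le \frac{C}{W\theta^4}.\tag{8}$$
Fix such a point $\xi_0$, mark values there by a subscript $0$, and let $\ell=\theta_0/4$. For $|\xi-\xi_0|\le2\ell$ we have $\theta\asymp\theta_0$ and $W\asymp W_0$. By (7), $\rho\asymp W_0$ for $|\xi-\xi_0|\le\ell$.

Put $p=\sqrt{W+q}$ and $v=Q/p\asymp1$. The $k$th derivative of $q/W$ is $O(\lambda^{-1}\theta^{-k})$. Hence $p'/p=O(\theta^{-1})$ and $r:=p''/p-q=O(\lambda^{-1}\theta^{-2})$. The equation for $Q$ becomes
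$$\Big[-\partial_\xi^2-2\frac{p'}p\partial_\xi+p^2v(v+1)\Big](v-1)=rv .$$
The zeroth-order coefficient is at least $cW_0$. For $\gamma=c'\sqrt{W_0}$ with $c'$ small, the function
$$C\lambda_0^{-2}+C\,\frac{\cosh\gamma(\xi-\xi_0)}{\cosh\gamma\ell}$$
is therefore an upper barrier for $\pm(v-1)$. Since $\gamma\ell\asymp\sqrt{\lambda_0}$, we get $|v(\xi_0)-1|\le C\lambda_0^{-2}$. This is (8).

Let $\epsilon=\alpha^{-1/3}$. Split the integral (6) at $\xi=\Lambda\epsilon$ and $\xi=\ln\alpha-\Lambda$ into $I_1+I_2+I_3$. We let first $\alpha\to\infty$ and then $\Lambda\to\infty$, and $o(1)$ refers to this double limit.

*The bulk.* By (8), replacing $\rho-W$ by $q$ changes $I_2$ by $O(\Lambda^{-3}+e^{-\Lambda})$. A primitive of $\omega q$ is $\frac14(\xi-3\ln\theta+4\tau^2)$. The two endpoints contribute opposite multiples of $\ln\alpha$, and we find
$$I_2=\tfrac34\ln\Lambda-\tfrac14\Lambda-1+o(1).\tag{9}$$

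*The wall.* The function $\nu_\alpha(y)=\epsilon Q/\sqrt2$, evaluated at $\xi=-\epsilon y$, solves
$$\nu_\alpha''=\epsilon^{-1}e^{\epsilon y}(e^{\epsilon y}-1)\,\nu_\alpha+2\nu_\alpha^3 .$$
It is locally bounded by (7). For $y\ge0$ the linear coefficient is at least $y$, so the maximum principle gives $\nu_\alpha\le C\,\mathrm{Ai}(y)$. Every subsequential limit $\nu$ thus solves $\nu''=y\nu+2\nu^3$ and vanishes at $+\infty$. By (8), it satisfies $\nu\sim\sqrt{-y/2}$ at $-\infty$.

There is exactly one such function, the Hastings–McLeod solution [11]. We use two known facts about it [12,13]. First, $\nu=\sqrt{-y/2}\,\big(1+\frac1{8y^3}+O(y^{-6})\big)$ as $y\to-\infty$, and this expansion may be differentiated. Second, the Tracy–Widom tail formula states that
$$\int_{-\Lambda}^\infty(y+\Lambda)\nu^2dy=\frac{\Lambda^3}{12}+\frac{\ln\Lambda}8-c_{\rm TW}+o(1),\qquad c_{\rm TW}=\frac{\ln2}{24}+\zeta'(-1).$$
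The identity $\int_y^\infty\nu^2=\nu'^2-y\nu^2-\nu^4$ gives $\int_{-\Lambda}^\infty\nu^2=\Lambda^2/4+1/(8\Lambda)+O(\Lambda^{-4})$. Since $\omega/\epsilon\to-3y$, dominated convergence yields
$$I_1=-6\int_{-\Lambda}^\infty y\nu^2dy-\Lambda^3+o(1)=\tfrac34-\tfrac34\ln\Lambda+6c_{\rm TW}+o(1).\tag{10}$$

*The tail.* With $z=\xi-\ln\alpha$ we have $W\to e^{-z}$ and $\omega\to1$. By (7), $Q$ is locally bounded in $z$, and $Q\le C/z$ for $z\ge1$. Every subsequential limit $P$ is therefore a positive solution of
$$P''=P^3-e^{-z}P,\qquad P(+\infty)=0,\qquad e^zP^2\to1\quad(z\to-\infty).\tag{11}$$
In fact (8) gives $P^2=e^{-z}+\frac14+O(e^z)$ at $-\infty$.

This solution is unique. Suppose that two solutions have $P_1>P_2$ somewhere. Since $P_1/P_2\to1$ at $-\infty$, there is a point where $P_1/P_2>1$ and $P_1'P_2-P_1P_2'>0$. The derivative of this Wronskian is $P_1P_2(P_1^2-P_2^2)$, so it increases from that point on. But it tends to zero at $+\infty$, a contradiction.

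Dominated convergence now gives
$$I_3=c_P+\tfrac14\Lambda+o(1),\qquad c_P=\int_{\mathbb R}\Big(P^2-e^{-z}-\tfrac14\mathbf 1_{z<0}\Big)dz.\tag{12}$$
All dependence on $\Lambda$ cancels in the sum of (9), (10) and (12). We arrive at the following result.

**Theorem 1.** *Bound states exist if and only if $g\le g_c$. As $K\to\infty$,*
$$N_c=2K^2+C_0+o(1),\qquad\text{that is,}\qquad g_c=\frac{2D}a+\frac{\hbar^2a}{2m}\big(C_0+o(1)\big),$$
*where $C_0=6\zeta'(-1)+\frac14\ln2-\frac14+c_P$, and $c_P$ is defined by (11) and (12).*

The exponent $3/4$ in [1] comes from an expansion about the linear ground state, whose width is of order $K^{-1/2}$. The threshold state fills the whole well, so that expansion does not reach it.

## 3. Wave packet dynamics

From now on constants depend only on $K$. The space $X$ is the form domain of $-\partial_x^2+V$, and the cubic term is locally Lipschitz on it. Every datum in $X$ therefore gives a global solution $\psi\in C(\mathbb R;X)$ that conserves $M$ and $E$ [14]. Since $V\ge-K^2$,
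$$\|\psi\|_2\|\psi_x\|_2\le S:=\sqrt{M(E+K^2M)} .$$
We write
$$n=|\psi|^2,\qquad j=\operatorname{Im}\bar\psi\psi_x,\qquad N_L(t)=\int_{-\infty}^Ln\,dx .$$
The trapped norm is measured by $N^+=\lim_{L\to\infty}\limsup_{t\to\infty}N_L(t)$, and by $N^-$, defined in the same way with $\liminf$.

The continuity equation is $n_t=-2j_x$. The weighted momentum $p_B=2\int Bj$ obeys the virial identity
$$\dot p_B=\int B'(4|\psi_x|^2+n^2)-\int(B'''+2BV')\,n.\tag{13}$$
It is standard for compactly supported $B$. By dominated convergence it extends to all $B\in C^3$ with $B,B'$ bounded, $|B''|\le C(1+e^{-x})$ and $|B'''|\le C(1+e^{-2x})$. The right side is continuous in time.

We complete the squares about $Q$ and use the fact that the right side of (13) vanishes for $\psi=Q$. The result is
$$\dot p_B=\int B'\Big(4|\psi_x-s\psi|^2+(n-\rho)^2\Big)+\int T[B]\,(n-\rho),\tag{14}$$
$$T[B]=-B'''-4sB''+(2\rho-4s'-4s^2)B'-2V'B .$$
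If $B$ is increasing and $T[B]=1$, the right side is at least $M-N_c$. We construct such a weight next.

**Lemma 1.** *There is a function $A>0$ with $h=A'>0$ and $T[A]=1$. At $+\infty$ it satisfies $A=O(x^3)$, $h=O(x^2)$ and $h'=O(x)$. At $-\infty$ it satisfies $A=O(e^x)$, $h=O(1)$, $h'=O(e^{-x})$ and $h''=O(e^{-2x})$.*

*Proof.* Write $A=F/\rho$, $F'=\rho u$ and $k=\rho A'=F'-2sF$. By (2), $V'=s''+2ss'-2s\rho$. Substitution gives
$$\rho\,T[A]=-k''+2(\rho-s')k-2V'F=-(\rho u')'+2\rho^2u.\tag{15}$$
So we must solve $-(\rho u')'+2\rho^2u=\rho$.

Let $u_1$ be the solution of the Volterra equation
$$u_1(x)=1+2\int_{-\infty}^x\frac{dy}{\rho(y)}\int_{-\infty}^y\rho^2u_1 .$$
It is a positive increasing solution of the homogeneous equation. A second solution is $u_2=u_1\int_x^\infty(\rho u_1^2)^{-1}$. We take
$$u=u_2\int_{-\infty}^x\rho u_1+u_1\int_x^\infty\rho u_2>0,\qquad F=\int_{-\infty}^x\rho u>0 .$$

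The functions $Qu_i$ solve $\phi''=(V+3\rho)\phi$. By (4), this equation has solutions behaving like $x^3$ and $x^{-2}$ at $+\infty$. Hence $u_1\asymp x^4$ and $u_2\asymp x^{-1}$, and each derivative is smaller by a factor $O(1/x)$. It follows that $u=O(x^2)$, $u'=O(x)$ and $F=O(x)$.

At $-\infty$, l'Hôpital's rule gives $\int_{-\infty}^x\rho=O(e^x\rho)$ and $\int_x^0\rho^{-1}=O(e^x/\rho)$. Hence $u$ and $u'$ are bounded there, and $A=O(e^x)$. The remaining bounds follow from $h=u-2sA$, (2) and $T[A]=1$.

It remains to prove $k>0$. Consider
$$\sigma=\rho+2V'F+2(sk'-s'k).$$
Eliminating $k''$ with (15), we find
$$\sigma'=2V''F .$$
The bounds above show that $\sigma(\pm\infty)=0$. For the Morse potential, $V''>0$ when $x<\ln2$ and $V''<0$ when $x>\ln2$. So $\sigma$ first increases and then decreases, and $\sigma>0$ everywhere. By (15) and (2),
$$-k''+2sk'+\frac{4\Pi}\rho\,k=\sigma>0 .$$
Since $\Pi>0$, the function $k$ has no nonpositive local minimum. But $k(-\infty)=0$, and $k=F'-2sF>0$ for large $x$ because $s<0$ there. Thus $k>0$. ∎

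The weight $A$ is unbounded and must be cut off. To control the errors we use the momentum outside the well. For $L\ge1$ let
$$w_L(x)=\frac{x_+^5}{L^5+x_+^5},\qquad J_L=p_{w_L},\qquad e_L=\int w_L'\big(|\psi_x|^2+n^2\big).$$
Hölder's inequality gives, for any function $f$ supported in $x\ge0$,
$$\Big|\int fj\Big|\le e_L^{3/4}\Big(\int_0^\infty\frac{f^4}{w_L'^{\,3}}\Big)^{1/4}.\tag{16}$$

**Lemma 2.** *For every solution, every $L\ge1$ and all $t<t'$,*
$$\dot J_L\ge\tfrac12e_L-C_1L^{-4},\qquad J_L(t')\ge J_L(t)-C_2L^{-2}.\tag{17}$$

*Proof.* Completing the square in $n$ in (13) gives
$$\dot J_L\ge\tfrac12e_L-\tfrac12\int_0^\infty\frac{(w_L'''+2w_LV')^2}{w_L'} .$$
By scaling, $\int (w_L''')^2/w_L'=CL^{-4}$. Also $w_L^2/w_L'=x^6/(5L^5)$. This proves the first inequality.

For $f=w_L-w_{2L}$ the integral in (16) is finite and equals $CL^4$. Hence $|J_L-J_{2L}|\le CLe_L^{3/4}$. At any time with $\dot J_L\le0$ we have $e_L\le2C_1L^{-4}$, and so
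$$|J_L-J_{2L}|\le CL^{-2}.\tag{18}$$

Fix a compact time interval $I$, and let $d_L$ be the maximum of $J_L(t)-J_L(t')$ over $t\le t'$ in $I$. Suppose $d_L>0$, and take a maximizing pair $t<t'$. Let $t_1$ be the last time in $[t,t']$ at which $J_L=J_L(t)$. Let $t_2$ be the first time after $t_1$ at which $J_L=J_L(t')$. At both times $\dot J_L\le0$, so (18) applies and gives
$$d_L\le d_{2L}+CL^{-2}.$$
This also holds trivially if $d_L=0$. The first inequality in (17) gives $d_{2^kL}\le C_1|I|(2^kL)^{-4}\to0$. Summing over scales gives $d_L\le C_2L^{-2}$, independently of $I$. ∎

### 3.1 Dynamics for $0<g\le g_c$

In this range the ground state $u$ exists and keeps its whole norm. For any solution, $\int V_-n\ge-E$. Since $V_-\le K^2$ and $V_-\to0$ at $+\infty$, it follows that
$$N^-\ge-E/K^2.\tag{19}$$
The kicked ground state $e^{ip_0x}u$ has energy $E[u]+p_0^2M$, with $E[u]<0$. It cannot escape completely unless $p_0^2\ge|E[u]|/M$. So a minimum momentum is necessary, as proposed in [1].

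### 3.2 Dynamics for $g>g_c$

The following estimate holds for every $g>0$, but its main use is in this range. Define
$$\mathcal D_L=\int_{-\infty}^Lh\Big(4|\psi_x-s\psi|^2+(n-\rho)^2\Big)dx .$$
This vanishes only if $\psi$ equals $Q$ on $x<L$, up to a constant phase.

Take $L\ge\max(1,S)$. Let $\chi_L=\chi(x/L)$, where $\chi$ is smooth and nonincreasing, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. Put
$$A_L=\int_{-\infty}^xh\chi_L,\qquad\tilde N_L=\int\chi_Ln\ge N_L .$$
Then $0\le A_L\le CL^3$ and $T[A_L]=\chi_L+r_L$, where
$$r_L=-(2h'+4sh)\chi_L'-h\chi_L''+2(\chi_LA-A_L)V' .$$
This remainder vanishes for $x\le L$. For $x\ge L$, Lemma 1 gives $|r_L|\le C(L/x)^4$. Hence $\int|r_L|\rho\le C/L$, and by Cauchy–Schwarz $\int|r_L|n\le CLe_L^{1/2}$. Now (14) gives
$$\dot p_{A_L}\ge\tilde N_L+\mathcal D_L-N_c-C/L-CLe_L^{1/2}.\tag{20}$$

We need two consequences of (16). Taking $f=\chi_L'$ gives
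$$\Big|\frac{d\tilde N_L}{dt}\Big|\le Ce_L^{3/4}.\tag{21}$$
Next take $f=A_L-A_L(\infty)w_L$. It is bounded by $C$ on $x\le1$, by $Cx^3$ on $[1,2L]$, and by $CL^8x^{-5}$ on $x\ge2L$. In the last two regions $w_L'\asymp x^4/L^5$ and $w_L'\asymp L^5/x^6$ respectively, so $\int_1^\infty f^4/w_L'^{\,3}\le CL^{16}$. We apply (16) on $x\ge1$ and use $\int|j|\le S$ on $x\le1$ to get
$$|p_{A_L}-A_L(\infty)J_L|\le CL^4e_L^{3/4}+CS.\tag{22}$$

Divide time into windows $\mathcal I_k=[t_k,t_{k+1}]$, with $t_k=kL^2$ and $k\in\mathbb Z$. Put
$$\delta_k=J_L(t_{k+1})-J_L(t_k),\qquad\Delta_k=\delta_k+(C_1+1)L^{-2}.$$
By (17), $\Delta_k\ge L^{-2}+\frac12\int_{\mathcal I_k}e_L$. Together with Hölder's inequality in time, this yields
$$\int_{\mathcal I_k}|\dot J_L|\le C\Delta_k,\qquad\int_{\mathcal I_k}e_L^{1/2}\le CL^2\Delta_k,\qquad\int_{\mathcal I_k}e_L^{3/4}\le CL\Delta_k.\tag{23}$$

Let $\langle\cdot\rangle_k$ be the average over $\mathcal I_k$ with the probability density $\varphi=6L^{-6}(t-t_k)(t_{k+1}-t)$. We have $\varphi\le CL^{-2}$ and $|\dot\varphi|\le CL^{-4}$. Integrating by parts and using (22) and (23),
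$$\langle\dot p_{A_L}\rangle_k=-\int_{\mathcal I_k}\dot\varphi\,\big(p_{A_L}-A_L(\infty)J_L(t_k)\big)\,dt\le CL\Delta_k+CSL^{-2}\le CL\Delta_k .$$
The last step uses $S\le L$. The averages of the two error terms in (20) are also at most $CL\Delta_k$. By (21) and (23), so is the oscillation of $\tilde N_L$ on $\mathcal I_k$. Therefore
$$\max_{\mathcal I_k}N_L+\langle\mathcal D_L\rangle_k-N_c\le CL\Delta_k\le\frac{C'}L+CL\big(\delta_k-C_2L^{-2}\big)_+.\tag{24}$$

Finally, select any finite set of windows. Between consecutive selected windows, $J_L$ falls by at most $C_2L^{-2}$, by Lemma 2. Since $|J_L|\le2S$, we conclude that
$$\sum_k\big(\delta_k-C_2L^{-2}\big)_+\le4S .$$
Summing (24) proves the next theorem.

**Theorem 2.** *For each $K>1/2$ there is a constant $C$ such that, for every finite-energy solution of (1) and every $L\ge\max(1,S)$,*
$$\sum_{k\in\mathbb Z}\Big(\max_{\mathcal I_k}N_L+\langle\mathcal D_L\rangle_k-N_c-\frac CL\Big)_+\le CLS.\tag{25}$$
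*In particular,*
$$\int_{-\infty}^\infty\Big(N_L(t)-N_c-\frac CL\Big)_+dt\le CL^3S.\tag{26}$$

We draw four consequences.

*Lifetime of the excess.* Let $0<\delta\le1/\max(1,S)$, and take $L=2C/\delta$ in (26), with $C\ge1$. The total time during which the region $x<1/\delta$ holds more than $N_c+\delta$ is at most $C'S\delta^{-4}$. This bound depends on the packet only through $M$ and $E$.

*Trapped fraction.* The terms of (25) tend to zero, so $\limsup_{t\to\infty}N_L\le N_c+C/L$. Since $N_L$ increases with $L$,
$$N^+\le N_c,\qquad\text{that is,}\qquad N^+/M\le g_c/g.\tag{27}$$
No time average is involved. For a bound state $N^+=M$, so none exists when $g>g_c$. This completes the proof of Theorem 1.

*Shape of a nearly full well.* By (25),
$$\langle\mathcal D_L\rangle_k\le N_c-\max_{\mathcal I_k}N_L+C/L+o(1)\qquad(k\to\infty).$$
A solution that retains almost $N_c$ in a late window is therefore locally close to $Q$, up to a phase, for most of that window.

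*Optimality.* Fix $M>N_c$ and a real function $f\in C_c^\infty(1,2)$ with $\|f\|_2=1$. Take
$$\psi_0=Q+c_\ell\,\ell^{-1/2}f(x/\ell),$$
with $c_\ell>0$ chosen so that the norm is $M$. As $\ell\to\infty$, $c_\ell^2\to M-N_c$ and $E[\psi_0]\to E[Q]$. By (5) and energy conservation, every solution satisfies
$$\int_{-R}^Rn\ge\int_{-R}^R\rho-2\sqrt{R\,(E-E[Q])}$$
for all $t$ and $R$. Thus, for each $\eta>0$, a nonempty open set of packets of norm $M$ has $N^->N_c-\eta$. The fraction in (27) cannot be lowered for any $g>g_c$.

Complete escape also fails for the Gaussian packets considered in [1]. A Gaussian at rest, with unit width and centre $x=3/4$, has
$$\frac EM=\frac12-\frac{K^2}{\sqrt e}+\frac M{2\sqrt{2\pi}} .$$
Since $2\sqrt{2\pi/e}>3$, Theorem 1 shows that this is negative for all $g\le\frac32g_c$ once $K$ is large. By (19), part of such a packet stays in the well forever.

## 4. Conclusion

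The critical coupling of a deep Morse well is $2D/a$, up to a correction that tends to a universal multiple of $\hbar^2a/2m$. The same coupling governs the full dynamics. For every $K>1/2$, the largest fraction of a packet that can stay trapped, taken as a supremum over all packets, is $\min(1,g_c/g)$. The total time for which a given excess can remain near the well is bounded in terms of the norm and the energy alone.

We have not evaluated $c_P$ in closed form, and we do not claim that the power of $L$ in (26) is optimal. The attractive case is not treated here. Whether the trapped part always converges to a single bound state remains open.
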